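\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\RR{{\mathbb R}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\B{\mathbf{B}}
\def\cO{\mathcal{O}}
\def\cJ{\mathcal{J}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fc{\mathfrak{c}}
\def\fd{\mathfrak{d}}
\def\fg{\mathfrak{g}}
\def\fm{\mathfrak{m}}
\def\fq{\mathfrak{q}}
\def\fs{\mathfrak{s}}
\def\Supp{\operatorname{Supp}}
\def\Spec{\operatorname{Spec}}
\def\Hom{\operatorname{Hom}}
\def\codim{\operatorname{codim}}
\def\vol{\operatorname{vol}}
\def\ord{\operatorname{ord}}
\def\dv{\operatorname{div}}
\def\dlog{\operatorname{dlog}}

\begin{document}

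\title[Restricted volumes on log canonical and $F$-pure varieties]{Continuity of restricted volumes on log canonical and $F$-pure varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be an irreducible component of the augmented base locus of an $\RR$-Cartier divisor $D$ on a normal projective variety. We prove that the restricted volume along $Z$ tends to zero as one approaches $D$, provided that the variety is log canonical (in characteristic zero) or $F$-pure (in positive characteristic) on the punctured spectrum of its local ring at $Z$. The continuity theorems of Ein, Lazarsfeld, Musta\c{t}\u{a}, Nakamaye and Popa thus hold in every dimension for varieties that are log canonical, or $F$-pure, outside a closed subset of dimension at most two. We also show that on such a variety, off that subset, restricted volumes are attained by sections after a single fixed twist.
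\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a normal projective variety over an algebraically closed field $k$. Writing $\B(\cdot)$ for the stable base locus, the \emph{augmented base locus} of an $\RR$-Cartier divisor $D$ is
$$
\B_+(D):=\bigcap_{D'}\B(D'),
$$
where $D'$ runs over the $\QQ$-Cartier divisors with $D-D'$ ample \cite{elmnp1}. Given a subvariety $Z$ of dimension $d\ge1$ and a line bundle $L$, let $H^0(X|Z,L)$ be the space of restrictions to $Z$ of global sections of $L$, and $h^0(X|Z,L)$ its dimension. The \emph{restricted volume}
$$
\vol_{X|Z}(L):=\limsup_{m\to\infty}\frac{d!}{m^d}\,h^0(X|Z,mL)
$$
extends to $\QQ$-Cartier divisors by homogeneity. It does not decrease when an ample divisor is added, so its upper limit at the numerical class of $D$ is
$$
\vol^+_{X|Z}(D):=\inf\left\{\vol_{X|Z}(N)\mid N\ \QQ\text{-Cartier},\ N-D\text{ ample}\right\}.
$$

Boucksom, Cacciola and Lopez \cite[Thm B]{bcl} proved that $\vol_{X|Z}(L)=0$ when $Z$ is an irreducible component of $\B_+(L)$; see \cite{lop} for real divisors. They pointed out that their method does not reach the stronger statement $\vol^+_{X|Z}(L)=0$, established in \cite{elmnp2} for smooth complex varieties. Our purpose is to prove the stronger statement for a large class of singular varieties, in all characteristics.

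We measure singularities by a closed subset $\Sigma\subset X$. In characteristic zero, $\Sigma$ is the locus where $(X,\Delta)$ is not log canonical, for any one effective $\QQ$-divisor $\Delta$ with $K_X+\Delta$ $\QQ$-Cartier. In characteristic $p>0$, it is the locus where $X$ is not $F$-pure. The first result is a lower bound for the number of restricted sections in which no limit is taken.

\begin{thmA}
Let $Z\subsetneq X$ be a subvariety of dimension $d\ge1$ not contained in $\Sigma$. Then there is an ample line bundle $G$ such that, for every line bundle $B$ on $X$,
$$
h^0(X|Z,B+G)\ge\frac1{d!}\vol_{X|Z}(B).
$$
\end{thmA}

The constant $1/d!$ is optimal, as one sees on multiples of an ample line bundle, and it is this exact value that leads to the main result.

\begin{thmB}
Let $D$ be an $\RR$-Cartier divisor on a normal projective variety $X$, and let $Z$ be an irreducible component of $\B_+(D)$. Assume either that $Z$ is not strictly contained in an irreducible component of $\Sigma$, or that $Z$ is a curve. Then $\vol^+_{X|Z}(D)=0$. In other words,
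$$
\lim_{D'\to D}\vol_{X|Z}(D')=0,
$$
the limit being taken in $N^1(X)_\RR$ over $\QQ$-Cartier divisors $D'$.
\end{thmB}

Nothing is required of the singularity at the generic point of $Z$, nor at its special points. Moreover $Z$ may lie inside log canonical centers, or centers of $F$-purity, of any dimension. The hypothesis holds automatically when $\dim\Sigma\le2$, which gives:

\begin{corC}
Assume that $(X,\Delta)$ is log canonical or that $X$ is $F$-pure, or merely that $\dim\Sigma\le2$. Then for every $\RR$-Cartier divisor $D$
$$
\B_+(D)=\bigcup_{\vol^+_{X|Z}(D)=0}Z,
$$
and for every closed point $x\in X$ the moving Seshadri constant $D\mapsto\varepsilon(\|D\|;x)$ is continuous on $N^1(X)_\RR$.
\end{corC}

For smooth complex varieties these statements are in \cite{elmnp2}, which builds on \cite{n2}. The need for a singular version, in order to get continuity of moving Seshadri constants, is noted in \cite[\S7.1]{mur}. When $D$ is nef we have $\vol^+_{X|Z}(D)=D^d\cdot Z$, and the description of $\B_+(D)$ is Nakamaye's theorem \cite{n}. It was extended to log canonical pairs in \cite{cl}, to positive characteristic in \cite{cmm}, and to all projective schemes in \cite{bir}.

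As in \cite{elmnp2}, we count sections on infinitesimal neighborhoods of $Z$. However, the argument there rests on the linear growth of orders of vanishing along $Z$, which is proved with multiplier ideals, and we use no such estimate. Instead we work on one thickening of fixed order. On it, the lower bound of Theorem A almost matches an upper bound that we derive from the envelope property, proved in a recent preprint of Fang, Han and Xia \cite{fhx} following Wu \cite{wu}. This produces a section that is highly divisible on the thickening, and a gluing lemma then removes $Z$ from the base locus.

We have not been able to drop the assumption on $\Sigma$ altogether. The first case not covered is that of a surface $Z$ in a three-dimensional component of $\Sigma$.

\section{Linear series on thickenings of a subvariety}
From now on $A$ is a very ample line bundle on $X$, and $Z\subsetneq X$ is a subvariety of dimension $d\ge1$ with generic point $\eta$, local ring $(R,\fm)$ and function field $\kappa=R/\fm$. A section is called a \emph{unit} if it does not vanish at $\eta$. Whenever we take sections of a multiple of a $\QQ$-Cartier divisor, that multiple is assumed to be Cartier.

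For a line bundle $N$ and an ideal $\fd\subseteq R$, let $H^0(N;\fd)$ be the space of global sections whose germ at $\eta$ lies in $\fd N_\eta$. For $\fd'\subseteq\fd$ we put
$$
h(N;\fd/\fd'):=\dim H^0(N;\fd)/H^0(N;\fd').
$$
This is additive along chains of ideals, and $h(N;R/\fm)=h^0(X|Z,N)$. Lengths of $R$-modules are denoted by $\ell$.

Suppose that $Z\not\subseteq\B_+(N)$. Then $aN-A$ has a unit section for some $a\ge1$. Writing $mN=t(aN-A)+(tA+jN)$ with $0\le j<a$, we get:
\begin{itemize}
\item[$(*)$] for every ideal sheaf $\fa$ and line bundle $G$, the sheaf $\fa\otimes(mN-G)$ is generated at $\eta$ by its global sections for all $m\gg0$.
\end{itemize}
In this case the upper limit defining $\vol_{X|Z}(N)$ is a limit \cite{kk,lm}.

For a divisorial valuation $w$, let $w(\|N\|)$ be the infimum of $w(s)/m$ over all $m\ge1$ and all nonzero $s\in H^0(X,mN)$. We use the envelope property in the following form.

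\begin{thm}[Fang--Han--Xia]\label{thm:env}
Let $N$ be a $\QQ$-Cartier divisor with $\B(N)\ne X$, and let $A'$ be an ample $\QQ$-Cartier divisor. There exist $m\ge1$ and a nonzero ideal sheaf $\fa$ such that $\fa\otimes m(N+A')$ is globally generated and $w(\fa)\le m\,w(\|N\|)$ for every divisorial valuation $w$.
\end{thm}
\begin{proof}
Let $k$ be trivially valued and let $\theta\in N^1(X)_\RR$. Since $X$ is unibranch, the main theorem of \cite{fhx} asserts that the upper semicontinuous regularization of the supremum of a bounded above family of $\theta$-psh functions on $X^{\rm an}$ is $\theta$-psh. Apply this with $\theta=c_1(N)$ to the functions $w\mapsto-w(s)/m$, where $0\ne s\in H^0(X,mN)$. We get a homogeneous $\theta$-psh function that dominates all of them. By \cite{bj} (see \cite[\S2.2]{fhx}), such a function is the decreasing limit of functions $w\mapsto-w(\fa_i)/m_i$, where $\fa_i\otimes m_iN_i$ is globally generated and $c_1(N_i)\to\theta$. Choose $i$ with $N+A'-N_i$ ample, and take $(\fa,m)=(\fa_i^r,rm_i)$ with $r$ sufficiently divisible.
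\end{proof}

\begin{cor}\label{cor:nef}
Let $\pi:Y\to X$ be a birational morphism from a normal projective variety, and let $F\ge0$ be a $\QQ$-Cartier divisor on $Y$ with $\eta\notin\pi(\Supp F)$. If $N$ is $\QQ$-Cartier and $\pi^*N-F$ is nef, then $Z\not\subseteq\B(N+A')$ for every ample $\QQ$-Cartier divisor $A'$.
\end{cor}
\begin{proof}
Let $w$ be a divisorial valuation centered at $\eta$, so that $w(F)=0$. The divisor $\pi^*(N+A'/2)-F$ is nef and big, so it is the sum of an ample divisor and an arbitrarily small multiple of a fixed effective one. As $X$ is normal, it follows that $w(\|N+A'/2\|)=0$. The ideal given by Theorem \ref{thm:env} for $N+A'/2$ and $A'/2$ is therefore trivial at $\eta$.
\end{proof}

\begin{prop}\label{prop:thick}
Let $N$ be a line bundle with $Z\not\subseteq\B_+(N)$, and let $\fd'\subseteq\fd\subseteq R$ be ideals of finite colength. Then
$$
h(mN;\fd/\fd')=\ell(\fd/\fd')\vol_{X|Z}(N)\frac{m^d}{d!}+o(m^d).
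$$
\end{prop}
\begin{proof}
If $\ell(\fd/\fd')=1$, then by $(*)$ the quotient is generated by a section of some $m_1N$. Multiplying by this section gives $h(mN;\fd/\fd')\ge h^0(X|Z,(m-m_1)N)$. By additivity, the inequality $\ge$ holds for all $\fd'\subseteq\fd$, and it only remains to prove the inequality $\le$ for the quotients $R/\fm^K$.

Fix an ample $\QQ$-Cartier divisor $A'$, and take $(\fa,m_0)$ as in Theorem \ref{thm:env}, with $m_0A'$ very ample. Since $Z\not\subseteq\B(N)$, we have $\fa_\eta=R$. Let $\pi:Y\to X$ be the normalized blow-up of $\fa$, write $\fa\cO_Y=\cO_Y(-E)$, and put $M=m_0\pi^*(N+A')-E$, which is base point free. Let $Z_K\subset Y$ be the schematic closure of $\Spec R/\fm^K$. The pull-back of any section of $mm_0N$ vanishes along $mE$. Multiplying by a unit section of $mm_0A'$ and applying asymptotic Riemann--Roch, we get
$$
h(mm_0N;R/\fm^K)\le h^0(Z_K,mM)=\ell(R/\fm^K)(M^d\cdot Z_1)\frac{m^d}{d!}+O(m^{d-1}).
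$$

The products of sections of $\fa\otimes m_0(N+A')$ with sections of $m_0A'$ map $Z_1$ birationally onto a variety of degree $(M+m_0\pi^*A')^d\cdot Z_1$. Its homogeneous coordinate ring is contained in $\bigoplus_mH^0(X|Z,mm_0(N+2A'))$. Hence
$$
M^d\cdot Z_1\le m_0^d\vol_{X|Z}(N+2A').
$$
Multiplication by unit sections, which exist by $(*)$, takes care of the integers that are not multiples of $m_0$. Thus
$$
\limsup_{m\to\infty}\frac{d!}{m^d}h(mN;R/\fm^K)\le\ell(R/\fm^K)\vol_{X|Z}(N+2A').
$$
Finally, if $aN-A$ has a unit section and $2A'=\epsilon A$, then $\vol_{X|Z}(N+2A')\le(1+a\epsilon)^d\vol_{X|Z}(N)$. We conclude by letting $\epsilon\to0$.
\end{proof}

Fix a basis $x_0,\dots,x_n$ of $H^0(X,A)$ consisting of units. The next lemma provides sections of a multiple of $N-cA$ on a thickening of $Z$, where $c$ does not depend on the thickening.

\begin{lemma}\label{lem:div}
Given $v,a>0$, there is $c>0$ with the following property. Let $N$ be a $\QQ$-Cartier divisor with $aA-N$ ample, $Z\not\subseteq\B_+(N)$ and $\vol_{X|Z}(N)\ge v$. Let $\fq$ be an ideal sheaf with $\fq_\eta$ of finite colength. Then there are integers $e\ge1$ and $j\ge ce$, and unit sections $t_0,\dots,t_n$ of $eN$, such that
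$$
x_\beta^jt_\alpha-x_\alpha^jt_\beta\in H^0(X,\fq\otimes(eN+jA))\quad\text{for all }\alpha,\beta.
$$
\end{lemma}
\begin{proof}
Choose a rational number $c_0$ with $0<c_0<v/(2d\cdot d!\,a^{d-1}(A^d\cdot Z))$, and put $c=c_0/4$.

We first work modulo $\fm$. Take $m$ such that $W=H^0(X|Z,mN)$ defines a birational map of $Z$ and $\dim W-d\ge vm^d/(2\,d!)$. Let $Z'\subset\PP W\times\PP^n$ be the graph of this map, and let $M$ and $A$ be its two hyperplane classes. The image of $Z'$ in $\PP W$ is nondegenerate, so $M^d\ge\dim W-d$. The class $maA-M$ is the sum of a nef class and an effective one, so $M^{d-1}\cdot A\le(ma)^{d-1}(A^d\cdot Z)$. Therefore $M^d>d\,M^{d-1}\cdot c_0mA$, and $M-c_0mA$ is big by Siu's criterion \cite[Thm 2.2.15]{l}. For $r$ large and divisible, pick a nonzero section $\sigma$ of $r(M-c_0mA)$.

By Fujita's vanishing theorem, there is $j_1$ such that for all $r\ge j_1$ every section of $rM+j_1A$ extends to $\PP W\times\PP^n$. Apply this to $\sigma x_\alpha^{j_0}$, where $j_0=rc_0m+j_1$. We get sections of $rmN+j_1A$ on $X$, which we multiply by a fixed unit section of some $bN-j_1A$. For $r$ large, the outcome is a collection of unit sections $s_\alpha$ of $e_0N$, with $j_0\ge c_0e_0/2$, such that
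$$
s_\alpha/x_\alpha^{j_0}=(1+y_\alpha)\,s_0/x_0^{j_0},\qquad y_\alpha\in\fm.
$$

Now take $K\ge1$ with $\fm^K\subseteq\fq_\eta$, and let $\fq'$ be the sheaf of functions whose germ at $\eta$ lies in $\fq_\eta$. By $(*)$, some $b'N$ has unit sections $f$ and $g$ such that the $fy_\alpha^i$ are regular on $X$ for $i<K$, and $g$ annihilates $\fq'/\fq$. For $r\ge1$ put
$$
t_\alpha=g\,s_\alpha^r\sum_{i<K}\binom{-r}{i}fy_\alpha^i.
$$
Modulo $\fm^K$, the germ of $t_\alpha/(gx_\alpha^{rj_0})$ equals $f(s_0/x_0^{j_0})^r$, which does not depend on $\alpha$. So the required relations hold with $j=rj_0$ and $e=re_0+2b'$, and $j\ge ce$ for $r$ large.
\end{proof}

We end the section with the gluing lemma. It is an algebraic counterpart of the gluing of plurisubharmonic functions by maxima, used for a similar purpose in \cite{ct}.

\begin{lemma}\label{lem:glue}
Let $B,L,N_0$ be line bundles and $\fa,\fb,\fc$ nonzero ideal sheaves, with $\fa\otimes B$ and $\fb\otimes L$ globally generated and $\fb_\eta\subseteq\fm$. Let $q\ge2$ be an integer and put $\fq=(\fb\fc)^q$. Let $\sigma$ be a unit section of $N_0$ over the subscheme $V(\fq)$. Assume that
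\begin{itemize}
\item[(i)] $\fc\,\sigma\subseteq\fa\cdot N_0|_{V(\fq)}$;
\item[(ii)] $N_1-N_0$ is nef, where $N_1:=(1-\frac1q)B+L$.
\end{itemize}
Then $Z\not\subseteq\B(N_1+A')$ for every ample $\QQ$-Cartier divisor $A'$.
\end{lemma}
\begin{proof}
Let $\fs\supseteq\fq$ be the ideal of the zero scheme of $\sigma$. Then $\fs_\eta=R$ and $\fc\fs\subseteq\fa+\fq$. Since $\fq_\eta\subseteq\fm\fc_\eta$, Nakayama's lemma gives $\fc_\eta\subseteq\fa_\eta$.

Let $\pi:Y\to X$ be a normalized blow-up on which these ideals define Cartier divisors $E_\fa,E_\fb,E_\fc,E_\fq,E_\fs$, and put
$$
P=\left(1-\tfrac1q\right)E_\fa+E_\fb,\qquad Q=\max(E_\fs,E_\fa-E_\fc),\qquad F=\min(P,Q).
$$
Any two Cartier divisors $D_1,D_2$ become comparable near each point after blowing up the fractional ideal $\cO(-D_1)+\cO(-D_2)$. So we may assume that $Q$ and $F$ are $\QQ$-Cartier, and that near each point either $P\le Q$ or $Q\le P$. The divisor $F$ is effective, and it vanishes over a neighborhood of $\eta$ because $Q$ does. By Corollary \ref{cor:nef}, it suffices to show that $(\pi^*N_1-F)\cdot C\ge0$ for every irreducible curve $C\subset Y$.

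This is clear if $C\not\subseteq\Supp(P-F)$, since $\pi^*N_1-P$ is nef and $P-F\ge0$. Suppose that $C\subseteq\Supp(P-F)$. In a neighborhood of $C$ we then have $F=Q\le P$. The inequality $E_\fa-E_\fc\le P$ means that $E_\fa\le q(E_\fb+E_\fc)=E_\fq$, and this has two consequences near $C$. First, the inclusion $\fc\fs\subseteq\fa+\fq$ gives $E_\fc+E_\fs\ge E_\fa$, so that $F=E_\fs$. Second, $P\le E_\fq$, so that $E_\fq-E_\fs\ge P-F$ is effective and contains $C$.

The ideal $\fs$ is locally generated by $\fq$ and a lift of $\sigma$ to $X$, and two lifts differ by a section of $\fq\otimes N_0$. Hence the local lifts generate $\pi^*N_0-E_\fs$ along $C$, and their restrictions to $C$ agree. This line bundle is therefore trivial on $C$, and
$$
(\pi^*N_1-F)\cdot C=\pi^*(N_1-N_0)\cdot C\ge0.\qedhere
$$
\end{proof}

\section{Proof of the main theorems}
\subsection{Proof of Theorem A}
We prove a more general statement, which also covers the components of $\Sigma$.

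\begin{prop}\label{prop:lift}
Assume that $Z$ is not strictly contained in an irreducible component of $\Sigma$. Then there are ideals $\fc'\subseteq\fm\fc\subseteq\fc$ of finite colength in $R$, and an ample line bundle $G$, such that
$$
h(B+G;\fc/\fc')\ge\frac{\ell(\fc/\fc')}{d!}\vol_{X|Z}(B)
$$
for every line bundle $B$. If $Z\not\subseteq\Sigma$, one can take $\fc=R$ and $\fc'=\fm$.
\end{prop}

The assumption says that $\Sigma$ does not meet $\Spec R\setminus\{\eta\}$. There is nothing to prove if $Z\subseteq\B(B)$. Otherwise we may replace $B$ by $B+A$ at the cost of enlarging $G$, so we assume that $Z\not\subseteq\B_+(B)$.

\begin{proof}[Proof in characteristic $p>0$]
We extract roots of sections with $p^{-1}$-linear maps, as in the uniform global generation theorems of \cite{mus,sato}. Let $\phi_1,\dots,\phi_s$ generate $\Hom_R(F_*R,R)$ as an $F_*R$-module. Define a descending chain of ideals by $\fc_0=R$ and $\fc_{i+1}=\sum_j\phi_j(\fc_i)$. The ideal $\fc_1$ defines the non-$F$-pure locus, so it has finite colength.

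The chain stabilizes, by an argument of Gabber \cite{gab}. Indeed, for $y\in\fc_1$ we have
$$
y^2\in y\fc_1=\sum_j\phi_j(y^pR)\subseteq\sum_j\phi_j(y^2R),
$$
so that $y^2\in\fc_i$ for all $i$, and the colengths of the $\fc_i$ are bounded. Let $\fc=\sum_j\phi_j(\fc)$ be the stable value and put $\fc'=\fm\fc$. If $Z\not\subseteq\Sigma$, then $\fc=R$.

Trivialize $A$ at $\eta$ by $x_0$, and $B$ by any generator. For $b$ large, we can choose the $\phi_j$ to be germs of maps $F_*\cO_X((1-p)bA)\to\cO_X$. We can also choose sections $y_1,\dots,y_\mu$ of $bA$ generating $\fm$, and sections $c_i$ of $bA$ generating $\fc$. Let $z_1,\dots,z_d$ be sections of $A$ that give local coordinates at a smooth closed point of $Z$. Taking the lexicographically least exponent of the Taylor expansion at that point defines a valuation $\nu:\kappa^*\to\ZZ^d$. It takes exactly $\dim W$ values on any finite dimensional $k$-subspace $W\subset\kappa$. Put $G=(d+(\mu+2)b)A$.

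Let $q=p^e$ and consider the maps
$$
\psi:R\to\fc/\fm\fc,\qquad\psi(f)=\phi(y^\beta c_if),
$$
where $\phi$ is a composite of $e$ of the maps $\phi_j$ and $|\beta|\le\mu q$. Those with $|\beta|=\mu q$ vanish, because $y^\beta$ is then divisible by some $y_j^q$. List these maps as $\psi_1,\psi_2,\dots$ with $|\beta|$ nonincreasing, and let $V_t$ be the sum of the images of $\psi_1,\dots,\psi_t$. The $V_t$ form an exhaustive filtration of $\fc/\fm\fc$ by $\kappa$-subspaces, and $\psi_t(\fm)\subseteq V_{t-1}$. So $\psi_t$ induces a surjective $q^{-1}$-linear map $\bar\psi_t:\kappa\to V_t/V_{t-1}$. Let $r_t=\dim_\kappa V_t/V_{t-1}$.

Let $W=H^0(X|Z,qB)\subset\kappa$, and let $W'$ be the sum of the spaces $z^\gamma W$ for $\gamma\in\{0,\dots,q-1\}^d$. We claim that
\begin{equation}\label{equ:coset}
\dim\bar\psi_t(W')\ge r_t\,q^{-d}\dim W.
\end{equation}
The kernel of $\bar\psi_t$ has dimension $q^d-r_t$ over $\kappa^q$. Elements whose values are distinct modulo $q\ZZ^d$ are linearly independent over $\kappa^q$, so the values of the kernel avoid at least $r_t$ classes of $\ZZ^d/q\ZZ^d$. On the other hand, some class contains at least $q^{-d}\dim W$ values of $W$, and therefore every class contains that many values of $W'$. Comparing the numbers of values of $W'$ and of $W'\cap\ker\bar\psi_t$ gives (\ref{equ:coset}).

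Each composite $\phi$ sends global sections of $q(B+G)-(q-1)bA$ to global sections of $B+G$. By the choice of $G$, the element $y^\beta c_iz^\gamma f$ is the germ of a section of the former line bundle whenever $f\in H^0(X,qB)$. Summing (\ref{equ:coset}) over $t$, we get
$$
h(B+G;\fc/\fm\fc)\ge\ell(\fc/\fm\fc)\,q^{-d}h^0(X|Z,qB),
$$
and it remains to let $q\to\infty$.
\end{proof}

For the rest of this subsection $k$ has characteristic zero. We write $a_V(w)$ and $a_{(V,\Xi)}(w)$ for log discrepancies. We need two lemmas.

\begin{lemma}\label{lem:flag}
Let $V$ be a smooth projective variety of dimension $d$, let $H$ be a very ample line bundle and $B$ any line bundle on $V$, and let $0\ne W\subseteq H^0(V,mB)$ have base ideal $\fa$. Then
$$
h^0\big(V,\cJ(\fa^{1/m})\otimes(K_V+B+2dH)\big)\ge m^{-d}\dim W.
$$
\end{lemma}
\begin{proof}
Take a flag $V=V_0\supset\dots\supset V_d$ of smooth irreducible subvarieties, where $V_i$ is a hyperplane section of $V_{i-1}$ for $i<d$ and $V_d$ is a point. Let $\nu$ be the associated valuation \cite{lm}, extended to effective $\QQ$-divisors. We claim that if $\Gamma\ge0$ is a $\QQ$-divisor and $N$ is a line bundle with $N-\Gamma-2dH$ nef, then $\cJ(\Gamma)\otimes(K_V+N)$ has a nonzero section of value $\lceil\nu(\Gamma)\rceil$.

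This is trivial for $d=0$. For $d\ge1$, put $\beta=\ord_{V_1}\Gamma$, $\Gamma'=\Gamma-\beta V_1$ and $N'=N-(\lceil\beta\rceil+1)V_1$. Since $H-V_1$ is nef, $N'-\Gamma'-2(d-1)H$ is ample. By induction, $\cJ(\Gamma'|_{V_1})\otimes(K_{V_1}+N')$ has a section of value $\lceil\nu(\Gamma'|_{V_1})\rceil$. By Kawamata--Viehweg vanishing on a log resolution, it extends to a section of $\cJ(\Gamma')\otimes(K_V+V_1+N')$; compare the proof of \cite[Thm 9.5.1]{l}. Multiplying by the equation of $\lceil\beta\rceil V_1$ proves the claim.

Apply the claim to $\Gamma=\frac1m\dv(s)$ for $0\ne s\in W$, noting that $\cJ(\Gamma)\subseteq\cJ(\fa^{1/m})$. The vector $\nu(s)$ takes $\dim W$ values, so $\lceil\nu(s)/m\rceil$ takes at least $m^{-d}\dim W$ values.
\end{proof}

\begin{lemma}\label{lem:discr}
Let $\tilde Z\to Z$ be a projective resolution, let $T\to Z$ be a surjective morphism from a smooth projective variety, and let $\Xi$ be a reduced simple normal crossing (snc) divisor on $T$. There is an effective divisor $C$ on $\tilde Z$ such that
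$$
a_{(T,\Xi)}(w)\ge a_{\tilde Z}(w')-w'(C)
$$
for every divisorial valuation $w$ of $k(T)$ whose restriction $w'$ to $\kappa$ is nontrivial.
\end{lemma}
\begin{proof}
Fix a nonzero rational $d$-form $\omega$ on $\tilde Z$. Consider nonzero top degree forms on $T$ of the shape $\alpha=\omega\wedge\dlog\xi_1\wedge\dots\wedge\dlog\xi_e$, with $\xi_i\in k(T)^*$. We may take $w=\ord_\Gamma$ for a prime divisor $\Gamma$ over $T$, and then $w'=b\ord_{\Gamma'}$ for a prime divisor $\Gamma'$ over $\tilde Z$. In local coordinates $\zeta_i$ at the generic point of $\Gamma'=\{\zeta_1=0\}$, the form $\omega$ is a unit times $\zeta_1^a\dlog\zeta_1\wedge d\zeta_2\wedge\dots\wedge d\zeta_d$ for some $a\in\ZZ$. A product of forms with logarithmic poles along $\Gamma$ has at most a simple pole, so $1+\ord_\Gamma\alpha\ge ab$. That is,
$$
a_{(T,\Xi)}(w)+w(\dv\alpha+\Xi)\ge a_{\tilde Z}(w')+w'(\dv\omega).
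$$

The generic fiber of $(T,\Xi)\to Z$ is a smooth snc pair. Near each of its points, some $\alpha$ therefore generates $K_T+\Xi$: take for the $\xi_i$ relative coordinates adapted to $\Xi$, adding $1$ to those that do not define a component of $\Xi$. Finitely many forms $\alpha_j$ suffice. The ideal $\sum_j\cO_T(-(\dv\alpha_j+\Xi)_+)$ is then trivial on the generic fiber, so it contains the pull-back of $\cO_Z(-C_1)$ for some effective Cartier divisor $C_1$. Hence $\min_jw(\dv\alpha_j+\Xi)\le w'(C_1)$. We take for $C$ the sum of the pull-back of $C_1$ and the polar divisor of $\omega$.
\end{proof}

We also use the theorem of Ambro and Fujino \cite{amb}, \cite[Thm 6.3]{fuj}. Let $f:Y\to X$ be a morphism from a smooth projective variety. Let $\mathcal L$ be a line bundle with $\mathcal L\sim_\QQ K_Y+\Gamma+f^*H$, where $H$ is ample and $\Gamma$ is an snc divisor with coefficients in $[0,1]$. Then $H^1(X,f_*\mathcal L)=0$. Moreover, the support of any nonzero local section of $R^1f_*\mathcal L$ contains the generic point of the image of $Y$ or of a stratum of $\lfloor\Gamma\rfloor$.

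\begin{proof}[Proof of Proposition \ref{prop:lift} in characteristic zero]
\emph{Step 1: the ideals.} Let $f_0:Y_0\to X$ be a log resolution of $(X,\Delta)$ and of the ideal $I_Z$. Write $K_{Y_0}+\Theta=f_0^*(K_X+\Delta)$ and $I_Z\cO_{Y_0}=\cO_{Y_0}(-E)$. Let $D_0$ be a reduced snc divisor containing $\Theta$ and $E$. Denote by $E_i$ the components of $E$ that dominate $Z$, and by $\theta_i$ and $e_i$ their coefficients in $\Theta$ and $E$. For rational $t\ge0$, consider the ideals of finite colength
\begin{align*}
\fc_t^-&=\{\varphi\in R\mid\ord_{E_i}\varphi\ge\theta_i+te_i-1\text{ for all }i\},\\
\fc_t&=\{\varphi\in R\mid\ord_{E_i}\varphi>\theta_i+te_i-1\text{ for all }i\}.
\end{align*}
We have $\fm\fc_t^-\subseteq\fc_t$. We will show that for each $t$ there is an ample $G$ such that, for all $B$,
\begin{equation}\label{equ:step}
h(B+G;\fc_t^-/\fc_t)\ge\frac{\ell(\fc_t^-/\fc_t)}{d!}\vol_{X|Z}(B).
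\end{equation}

This suffices. Indeed, put $\fc=\fc_0^-$ and $\fc'=\fc_t$ with $t\gg0$. Then $\fc'$ lies in the integral closure of a high power of $\fm$, hence in $\fm\fc$. The ideals jump finitely many times between $0$ and $t$, and we add up the corresponding inequalities (\ref{equ:step}) for a common $G$. If $Z\not\subseteq\Sigma$ then $\fc_0^-=R$, and we use only the first jump, where $\fc_t^-=R$ and $\fc_t=\fm$.

Fix $t$ with $r:=\ell(\fc_t^-/\fc_t)>0$. Let $T_0$ be the sum of those $E_i$ for which $\theta_i+te_i$ is a positive integer. Let $S_0$ be the sum of the components of $\Theta$ of coefficient one whose image strictly contains $Z$. Put
$$
\Lambda_0=S_0+T_0-\lfloor\Theta+tE\rfloor,\qquad\Xi_0=\Theta+tE+\Lambda_0.
$$
Then $0\le\Xi_0\le D_0$ and $\lfloor\Xi_0\rfloor=S_0+T_0$. The positive part of $\Lambda_0$ is exceptional. Since $(X,\Delta)$ is log canonical on $\Spec R\setminus\{\eta\}$, the coefficient of $\Lambda_0$ is nonnegative along each divisor whose image strictly contains $Z$. It follows that
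$$
(f_{0*}\cO(\Lambda_0))_\eta=\fc_t^-,\qquad(f_{0*}\cO(\Lambda_0-T_0))_\eta=\fc_t.
$$
Thus $\fc_t^-/\fc_t$ embeds, by restriction, into the $\kappa$-vector space of sections of $\Lambda_0$ on the generic fiber of $T_0\to Z$. For a large multiple $G_1$ of $A$, choose sections $u_1,\dots,u_r$ of $f_0^*G_1+\Lambda_0$ that give a basis of $\fc_t^-/\fc_t$.

\emph{Step 2: sections on $Z$.} Put $D_i=(D_0-E_i)|_{E_i}$. Fix a projective resolution $\tilde Z$, a very ample $H$ on it, and a divisor $C$ that satisfies Lemma \ref{lem:discr} for all the pairs $(E_i,D_i)$. Choose an ample $G_2$ on $X$ such that $G_2|_{\tilde Z}-K_{\tilde Z}-2dH-C$ has a nonzero section. Put $G=G_1+G_2$. Fix $b$ with $I_Z\otimes bA$ globally generated. Enlarging $G_1$, we may assume that $G-tbA-(K_X+\Delta)$ is ample. None of these choices depends on $B$.

Now take $m$ with $H^0(X|Z,mB)\ne0$, and let $\fa$ be the base ideal of $|mB|$. By Lemmas \ref{lem:flag} and \ref{lem:discr}, there is a space $J$ of sections of $(B+G_2)|_{\tilde Z}$ with $\dim J\ge m^{-d}h^0(X|Z,mB)$ such that
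\begin{equation}\label{equ:J}
w(h)>\tfrac1mw(\fa)-a_{(E_i,D_i)}(w)
\end{equation}
for all $h\in J$, all $i$, and all divisorial valuations $w$ of $k(E_i)$ that are nontrivial on $\kappa$.

\emph{Step 3: sections on $T$.} Let $g:Y\to Y_0$ be a log resolution of $\fa$ and $D_0$ that is an isomorphism away from the zeros of $\fa$. Put $f=f_0\circ g$, and write $\fa\cO_Y=\cO_Y(-mF)$ and $K_Y+\Xi=g^*(K_{Y_0}+\Xi_0)$. Let $S$ and $T$ be the strict transforms of $S_0$ and $T_0$, and put
$$
Q=\lfloor\Xi+F\rfloor-S-T,\qquad\Lambda=g^*\Lambda_0-Q.
$$
The divisor $Q$ vanishes over a neighborhood of $\eta$, and the positive part of $\Lambda$ is $f$-exceptional.

We claim that each $h\in J$ pulls back to a regular section of $(f^*(B+G_2)-Q)|_T$. This holds over a neighborhood of $\eta$. Since $T$ is Cohen--Macaulay, it is enough to check it at each codimension one point $\gamma$ of $T$ not lying over $\eta$. Let $T_i$ be a component of $T$ through $\gamma$, say the strict transform of $E_i$, and let $w=\ord_\gamma$ on $T_i$. The point $\gamma$ lies on at most one other component $E'$ of the snc divisor formed by $g^{-1}(D_0)$, $F$ and the exceptional locus of $g$.

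If there is no such $E'$, then (\ref{equ:J}) reads $w(h)>-1$, as required. Otherwise $w(\fa)=m\ord_{E'}F$, and by adjunction
$$
a_{(E_i,D_i)}(w)=a_{(Y_0,D_0)}(\ord_{E'})\le1-\ord_{E'}\Xi.
$$
So (\ref{equ:J}) gives $w(h)\ge\ord_{E'}\lfloor\Xi+F\rfloor$. If $E'$ is not a component of $T$, then $T=T_i$ near $\gamma$ and $w(h)\ge\ord_{E'}Q$. If $E'$ is a component of $T$, then $Q=0$ near $\gamma$, and $h$ vanishes at $\gamma$ on both branches of $T$. In both cases $h$ is regular at $\gamma$, which proves the claim.

The sums $\sum h_ju_j$ with $h_j\in J$ therefore form a space of sections of $(f^*(B+G)+\Lambda)|_T$ of dimension $r\dim J$.

\emph{Step 4: lifting.} The line bundle $\mathcal L=f^*(B+G)+\Lambda-T$ is $\QQ$-linearly equivalent to
$$
K_Y+S+\{\Xi+F\}+M+f^*(G-tbA-K_X-\Delta),
$$
where $M=(f^*B-F)+t(bf^*A-g^*E)$ is semiample. Replacing $M$ by a general $\QQ$-divisor with small coefficients, we can apply the theorem of Ambro and Fujino with $\lfloor\Gamma\rfloor=S$. No stratum of $S$ maps into $Z$, because $S$ and $f^{-1}(Z)$ form an snc divisor and have no common component. The connecting map $f_*\cO_T(\mathcal L+T)\to R^1f_*\mathcal L$, whose source is supported on $Z$, must then vanish. Since $H^1(X,f_*\mathcal L)=0$, the sections from Step 3 lift to
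$$
H^0(Y,f^*(B+G)+\Lambda)\subseteq H^0(B+G;\fc_t^-).
$$
Hence $h(B+G;\fc_t^-/\fc_t)\ge r\,m^{-d}h^0(X|Z,mB)$, and (\ref{equ:step}) follows as $m\to\infty$.
\end{proof}

\subsection{Proof of Theorem B}
By a theorem of Zariski, $\B_+(D)$ has no isolated points \cite[Prop.~1.1]{elmnp2}, so $d=\dim Z\ge1$. If $Z=X$, the statement is the continuity of the volume function \cite{l,lm}. So let $Z\ne X$, and suppose that $v:=\vol^+_{X|Z}(D)>0$.

Call a $\QQ$-Cartier divisor $N$ \emph{admissible} if $N-D$ is ample. Every admissible $N$ satisfies $\vol_{X|Z}(N)\ge v$, hence $Z\not\subseteq\B(N)$. As admissibility is an open condition, it also satisfies $Z\not\subseteq\B_+(N)$.

Choose an ample $\RR$-Cartier divisor $A_0$ such that $D-A_0$ is $\QQ$-Cartier and $\B(D-A_0)=\B_+(D)$. For $l$ large and divisible, the base ideal $\fb$ of the line bundle $L=l(D-A_0)$ has zero locus $\B_+(D)$. In particular $\fb_\eta$ is $\fm$-primary.

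\medskip
\noindent\emph{The case of a curve.} Let $\fg=\bigcup_j(\fb:I_Z^j)$. This ideal contains $\fb$, agrees with it away from $Z$, and is trivial at $\eta$. Choose $\gamma>0$ such that the line bundle induced by $\fg\otimes L$ on the normalization of $Z$ has degree at least $-\gamma$, and choose a rational $\lambda$ with $0<\lambda\gamma<v$.

Given an admissible $N$, take $m$ with $h^0(X|Z,mN)-1\ge m\lambda\gamma$. Let $\fa$ be the base ideal of $|mN|$, and let $\pi:Y\to X$ be the normalized blow-up of $\fa\fg$. We claim that
$$
(\pi^*N-\tfrac1mE_\fa)+\lambda(\pi^*L-E_\fg)
$$
is nef. The first summand is nef. The second has nonnegative degree on curves contracted by $\pi$, and on curves not contained in $\pi^{-1}(Z)$. The only other curve is the strict transform of $Z$, on which the two summands have degrees at least $\lambda\gamma$ and $-\lambda\gamma$. This proves the claim.

By Corollary \ref{cor:nef}, $Z\not\subseteq\B(N+\lambda L+A')$ for every ample $A'$. When $N-D$ and $A'$ are small, $(1+\lambda l)D-(N+\lambda L+A')$ is ample. This contradicts $Z\subseteq\B_+(D)$.

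\medskip
From now on $Z$ is not strictly contained in a component of $\Sigma$.

\smallskip
\noindent\emph{Step 1: choice of constants.} Take $\fc,\fc',G$ as in Proposition \ref{prop:lift}. Extend $\fc$ to an ideal sheaf $\tilde\fc$, generated by sections $c_1,\dots,c_\rho$ of some line bundle $G_1$. Choose line bundles $B_m$, for $m\ge1$, such that the classes $B_m-mD$ are ample and bounded. Let $\fa_m$ be the base ideal of $|B_m+G|$. Since $B_m/m$ is admissible,
\begin{equation}\label{equ:lower}
h(B_m+G;\fc/\fc')\ge\lambda v\frac{m^d}{d!},\qquad\text{where }\lambda:=\ell(\fc/\fc').
\end{equation}
Fix $l$ so large that
\begin{equation}\label{equ:ample}
(m+l)D-(B_m+G+L)\quad\text{is ample for all }m.
\end{equation}

Fix $a>0$ with $aA-D$ ample, and let $c$ be given by Lemma \ref{lem:div} for $v$ and $a$. Choose $q\ge2$ with $\frac c2A-\frac1qD$ ample. Put $\fq=(\fb\tilde\fc)^q$, choose $K$ with $\fm^K\fc\subseteq\fq_\eta$, and let $\lambda'=\ell(\fc/\fm^K\fc)$. Finally, choose an admissible $N$ so close to $D$ that $aA-N$ and $\frac c2A-\frac1qD-(N-D)$ are ample, and that $\delta:=\vol_{X|Z}(N)-v$ satisfies
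\begin{equation}\label{equ:delta}
(n+1)\rho^2\lambda\lambda'\delta<2^{-d}v.
\end{equation}

Lemma \ref{lem:div}, applied to $N$ and $\fq$, gives $e$, $j\ge ce$ and sections $t_0,\dots,t_n$ of $eN$. By $(*)$ we can fix $b$ with the following properties:
\begin{itemize}
\item $bN-G_1$ has a unit section $u$;
\item the ideals $\fm^i$, for $0\le i<K$, are generated by germs of sections of $bN$;
\item $bN$ has a unit section $g$ that multiplies into $\fq$ every function whose germ at $\eta$ lies in $\fq_\eta$.
\end{itemize}
Below we take $m=2re$ and let $r\to\infty$.

\smallskip
\noindent\emph{Step 2: most sections lie in $\fa_m$ modulo $\fm^K\fc$.} For $\fd\subseteq\fc$, define a subspace of $H^0(iN;\fc)$ by
$$
V_i(\fd)=H^0(iN;\fc)\cap\big(H^0(X,\fa_m\otimes iN)+H^0(iN;\fd)\big).
$$
For $m\gg0$, the line bundle $(m-b)N-B_m-G$ is globally generated by Fujita's vanishing theorem. Multiply the sections counted in (\ref{equ:lower}) by one of its unit sections, and compare with Proposition \ref{prop:thick}. This gives
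$$
\codim V_{m-b}(\fm\fc)\le\codim V_{m-b}(\fc')\le(\lambda\delta+o(1))\frac{m^d}{d!}.
$$
Let $U$ be the space of sections $h$ of $(m-2b)N$ such that $huc_i\in V_{m-b}(\fm\fc)$ for all $i$. Its image in $H^0(X|Z,(m-2b)N)$ then has dimension at least
\begin{equation}\label{equ:U}
(v+\delta-\rho\lambda\delta-o(1))\frac{m^d}{d!}.
\end{equation}

Refine the $\fm$-adic filtration of $\fc/\fm^K\fc$ to a composition series in which each quotient $\fd/\fd'$ is generated by an element $yc_i$, where $y$ is a section of $bN$ and $y\,\fm\fc\subseteq\fd'$. For $h\in U$, there is a section $s$ of $\fa_m\otimes(m-b)N$ congruent to $huc_i$ modulo $\fm\fc$. Then $ys$ is a section of $\fa_m\otimes mN$ congruent to $huyc_i$ modulo $\fd'$. So the sections of $\fa_m\otimes mN$ contribute at least (\ref{equ:U}) to each of the $\lambda'$ numbers $h(mN;\fd/\fd')$. Using Proposition \ref{prop:thick} again, we obtain
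\begin{equation}\label{equ:codim}
\codim V_m(\fm^K\fc)\le(\rho\lambda\lambda'\delta+o(1))\frac{m^d}{d!}.
\end{equation}

\smallskip
\noindent\emph{Step 3: a divisible section.} Consider the $(n+1)\rho$ linear maps
$$
H^0(X,(re-b)N)\to H^0(mN;\fc)/V_m(\fm^K\fc),\qquad h\mapsto huc_it_\alpha^r.
$$
We have $h^0(X|Z,(re-b)N)\ge(2^{-d}v-o(1))m^d/d!$. By (\ref{equ:delta}) and (\ref{equ:codim}), this exceeds the codimension of the common kernel of these maps for $r\gg0$. The common kernel therefore contains a unit section $h$.

By Lemma \ref{lem:div}, the expressions $ghut_\alpha^r/x_\alpha^{rj}$, defined where $x_\alpha\ne0$, agree modulo $\fq$. They define a unit section $\sigma$ over $V(\fq)$ of the line bundle
$$
N_0=(m+b)N-G_1-rjA.
$$
By the choice of $h$ and $g$, each $ghuc_it_\alpha^r$ lies in $\fa_m+\fq$. Hence $\tilde\fc\,\sigma\subseteq\fa_m\cdot N_0|_{V(\fq)}$.

\smallskip
\noindent\emph{Step 4: conclusion.} Put $N_1=(1-\frac1q)(B_m+G)+L$. As $r\to\infty$, the class of $(N_1-N_0)/m$ tends to
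$$
\frac j{2e}A-\frac1qD-(N-D),
$$
which is ample because $j\ge ce$. For $r\gg0$ we can thus apply Lemma \ref{lem:glue} to $B_m+G$, $L$ and the ideals $\fa_m,\fb,\tilde\fc$. It gives $Z\not\subseteq\B(N_1+A')$ for every ample $A'$. Since also $Z\not\subseteq\B(B_m+G)$, we get
$$
Z\not\subseteq\B(B_m+G+L+A').
$$
For $A'$ small, (\ref{equ:ample}) now shows that $Z\not\subseteq\B_+(D)$, a contradiction.\qed

\subsection{Proof of Corollary C}
If $\dim\Sigma\le2$, a positive dimensional subvariety strictly contained in a component of $\Sigma$ is a curve. So Theorem B applies to every component of $\B_+(D)$. Conversely, if $Z\not\subseteq\B_+(D)$, there are $\QQ$-Cartier divisors $D'$ and $A'$ such that $A'$ and $D-D'-A'$ are ample and $Z\not\subseteq\B(D')$. Then $\vol^+_{X|Z}(D)\ge(A')^d\cdot Z>0$. This proves the first assertion.

Recall that $\varepsilon(\|D\|;x)=0$ if $x\in\B_+(D)$. Otherwise it is the supremum of the Seshadri constants $\varepsilon(M;x)$ over all decompositions $\pi^*D\equiv M+F$. Here $\pi:Y\to X$ is a projective birational morphism that is an isomorphism near $x$, the divisor $M$ is ample, and $F$ is effective and does not pass through $x$. This function is continuous on the open cone of classes with $x\notin\B_+$ \cite[Prop.~7.1.2]{mur}.

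Now let $x\in\B_+(D)$, and let $Z$ be a component of $\B_+(D)$ through $x$. By density of rational classes, it suffices to consider $\QQ$-Cartier divisors $D'\to D$ with $x\notin\B_+(D')$. For these, a small perturbation allows us to take $F$ rational and $M=\pi^*D'-F$. If $Z'\subseteq Y$ is the strict transform of $Z$, then
$$
\varepsilon(M;x)^d\le M^d\cdot Z'=\vol_{Y|Z'}(M)\le\vol_{X|Z}(D').
$$
Hence $\varepsilon(\|D'\|;x)\to0$ by Theorem B.\qed

\begin{thebibliography}{ELMNP2}

\bibitem[A]{amb} F. Ambro, \emph{Quasi-log varieties}, Proc. Steklov Inst. Math. \textbf{240} (2003).

\bibitem[B]{bir} C. Birkar, \emph{The augmented base locus of real divisors over arbitrary fields}, Math. Ann. \textbf{368} (2017).

\bibitem[BCL]{bcl} S. Boucksom, S. Cacciola, A. F. Lopez, \emph{Augmented base loci and restricted volumes on normal varieties}, Math. Z. \textbf{278} (2014); arXiv:1305.4284.

\bibitem[BJ]{bj} S. Boucksom, M. Jonsson, \emph{Global pluripotential theory over a trivially valued field}, Ann. Fac. Sci. Toulouse Math. \textbf{31} (2022).

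\bibitem[CL]{cl} S. Cacciola, A. F. Lopez, \emph{Nakamaye's theorem on log canonical pairs}, Ann. Inst. Fourier \textbf{64} (2014).

\bibitem[CMM]{cmm} P. Cascini, J. McKernan, M. Musta\c{t}\u{a}, \emph{The augmented base locus in positive characteristic}, Proc. Edinb. Math. Soc. \textbf{57} (2014).

\bibitem[CT]{ct} T. Collins, V. Tosatti, \emph{K\"ahler currents and null loci}, Invent. Math. \textbf{202} (2015).

\bibitem[ELMNP1]{elmnp1} L. Ein, R. Lazarsfeld, M. Musta\c{t}\u{a}, M. Nakamaye, M. Popa, \emph{Asymptotic invariants of base loci}, Ann. Inst. Fourier \textbf{56} (2006).

\bibitem[ELMNP2]{elmnp2} L. Ein, R. Lazarsfeld, M. Musta\c{t}\u{a}, M. Nakamaye, M. Popa, \emph{Restricted volumes and base loci of linear series}, Amer. J. Math. \textbf{131} (2009).

\bibitem[FHX]{fhx} Y. Fang, J. Han, M. Xia, \emph{The envelope property for unibranch projective varieties}, arXiv:2611.26301.

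\bibitem[F]{fuj} O. Fujino, \emph{Fundamental theorems for the log minimal model program}, Publ. Res. Inst. Math. Sci. \textbf{47} (2011).

\bibitem[G]{gab} O. Gabber, \emph{Notes on some $t$-structures}, in: Geometric aspects of Dwork theory, de Gruyter, 2004.

\bibitem[KK]{kk} K. Kaveh, A. G. Khovanskii, \emph{Newton--Okounkov bodies, semigroups of integral points, graded algebras and intersection theory}, Ann. of Math. \textbf{176} (2012).

\bibitem[La]{l} R. Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer, 2004.

\bibitem[LM]{lm} R. Lazarsfeld, M. Musta\c{t}\u{a}, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009).

\bibitem[Lo]{lop} A. F. Lopez, \emph{Augmented base loci and restricted volumes on normal varieties, II: The case of real divisors}, arXiv:1405.6910.

\bibitem[Mur]{mur} T. Murayama, \emph{Seshadri constants and Fujita's conjecture via positive characteristic methods}, arXiv:1905.03839.

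\bibitem[Mus]{mus} M. Musta\c{t}\u{a}, \emph{The non-nef locus in positive characteristic}, in: A celebration of algebraic geometry, Clay Math. Proc. \textbf{18}, 2013.

\bibitem[N1]{n} M. Nakamaye, \emph{Stable base loci of linear series}, Math. Ann. \textbf{318} (2000).

\bibitem[N2]{n2} M. Nakamaye, \emph{Base loci of linear series are numerically determined}, Trans. Amer. Math. Soc. \textbf{355} (2003).

\bibitem[S]{sato} K. Sato, \emph{Stability of test ideals of divisors with small multiplicity}, Math. Z. \textbf{288} (2018).

\bibitem[W]{wu} L. Wu, \emph{On the local theory of non-archimedean psh functions}, arXiv:2609.27610.

\end{thebibliography}

\end{document}
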